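# Long delays and one-way rings: a proof of equivalence and a sharp noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamical representation replaces a system with a long delay $T$ by a ring of $S$ unidirectionally coupled units, which is expected to have the same bulk statistics. We prove a quantitative form of this equivalence for dissipative systems with additive noise of amplitude $\varepsilon$, without assuming weak chaos, smooth patterns or a nearby bifurcation. For every bounded local observable, the long-time cumulant generating functions of the two systems differ by $O[\varepsilon^{-2}(1/T+1/S)]$. The resulting condition $\varepsilon^2T\to\infty$ is sharp. The dynamical and spatio-temporal rules have the same stationary states. When there is only one, autocorrelations and finite-resolution Kolmogorov–Sinai entropies have common limits. Without noise, both can differ. The results cover noisy excitable, bistable and Landau models.

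*Introduction.* A signal generated under a long delay $T$ can be cut into segments of length $T$, which are then stacked as the rows of a two-dimensional pattern [1]. In this spatio-temporal representation (STR) the row index serves as time [2,3]. Marino and Giacomelli [4] proposed the opposite reading, the dynamical representation (DR): the row index is a position on a ring, and the coordinate along a row is time. They argued that the ring generates the same bulk pattern in the thermodynamic limit, and they expected the same autocorrelations and Kolmogorov–Sinai (KS) entropy. A sequel [5] added the expectation that initial and boundary conditions become irrelevant in this limit. The evidence in both papers consists of linear analysis, formal expansions and simulations.

Several related results are known. Patterns of delayed and extended maps were compared in [6], and invariance of the entropy density under rotations of space-time was argued in [7]. Periodic orbits of a delay equation can be embedded in rings as rotating waves [8]. Discrete delayed processes can be rearranged into automata with spiral boundary conditions [9]. Generating functions have been computed for linear delayed Langevin equations [10]. We know of no earlier proof of the statistical equivalence for general nonlinear delay equations.

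Here we prove it for noisy systems, with an explicit error, and we find how weak the noise may be. We borrow two ideas. The space-time law of a stochastic lattice dynamics is a Gibbs measure, for automata [11] and for diffusions [12]. Also, the pressure of a Gibbs system is insensitive to boundary conditions [13]. The new step is an estimate that transfers fluctuations between the delay and ring geometries. It allows unbounded forces and degenerate noise, and it tracks the noise amplitude.

*Representations.* We compare the delay equation

$$dy(t)=G(y(t),y(t-T))\,dt+\varepsilon B\,dW(t)\tag{1}$$

with its DR,

$$dZ_\xi(\tau)=G(Z_\xi,Z_{\xi-1})\,d\tau+\varepsilon B\,dW_\xi(\tau),\qquad Z_{\xi+S}=Z_\xi .\tag{2}$$

The variables lie in $\mathbb R^d$, and $W,W_1,\dots,W_S$ are independent standard Brownian motions. We take $0<\varepsilon\le1$, a real $T\ge2$ and an integer $S\ge2$. Initial data are deterministic, continuous and bounded by $R$. Put $U(y)=1+|y|^{2p}$ for some $p\ge1$, and assume the following.

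(H1) $G(y,z)=Ay+Bf(y,z)$, where $B$ is injective and the columns of $B,AB,\dots,A^{d-1}B$ span $\mathbb R^d$.

(H2) $f$ is locally Lipschitz and $|f(y,z)|^2\le K[U(y)+U(z)]$.

(H3) For some $K_1>K_2\ge0$ and some $V\in C^2$ with $0\le V\le KU$,

$$\begin{aligned}y\cdot G(y,z)&\le K-K_1|y|^2+K_2|z|^2,\\ \nabla V\cdot G+\tfrac12|B^{\mathsf T}\nabla V|^2+\tfrac12|\mathrm{tr}\,B^{\mathsf T}\nabla^2VB|&\le K-K_1U(y)+K_2U(z).\end{aligned}\tag{3}$$

If every component is noisy, (H1) holds with $A=0$, $B=1$. Constants $C$ depend only on the data in (H1)–(H3).

To treat both systems together, set $(\mu,t_0)=(1,T)$ for (1) and $(\mu,t_0)=(S,1)$ for (2). We write $\sum\int$ for a time integral summed over the $\mu$ units.

The first inequality in (3) excludes explosion. With Itô's formula for $|y|^{2k}$ and Young's inequality, it also bounds the long-time average of every moment, uniformly in $T$, $S$ and $\varepsilon$. The second gives

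$$\log\mathbb E\exp\Big[\frac{K_1-K_2}{\varepsilon^2}\sum\int_0^tU\Big]\le C\mu\varepsilon^{-2}[t+t_0U(R)].\tag{4}$$

Indeed, the stochastic exponential of $\varepsilon^{-1}\sum\int\nabla V\cdot B\,dW$ has mean at most one. By Itô's formula, its logarithm is at least

$$\varepsilon^{-2}\sum\Big\{V(y(t))-V(y(0))+\int_0^t[K_1U(y)-K_2U(z)-K]\,ds\Big\},$$

where $z$ is the delayed or neighbouring input.

Both systems generate a pattern $Z_\xi(\tau)$; for (1) it is $y(\tau+\xi T)$. We continue solutions as constants before their initial data. An *observable* of integer range $r\ge1$ is a bounded Borel function $\phi$ of the pattern in the window $-r\le\xi\le0$, $-r\le\tau\le0$. Its supremum norm is $\|\phi\|$. Let $\Phi_t=\sum\int_0^t\phi$, with the window moved along the solution, and define the scaled cumulant generating function

$$L(t)=\frac1{\mu t}\log\mathbb E\,e^{\Phi_t}.\tag{5}$$

We write $L_T$ for (1) and $L^S$ for (2). As $\phi$ varies, this function probes both typical and rare patterns.

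**Theorem 1.** *Put $\kappa=r(\varepsilon^{-2}+\|\phi\|)$. There is a number $\Lambda(\phi)$, independent of $T$, $S$ and the initial data, such that*

$$\limsup_{t\to\infty}|L_T(t)-\Lambda(\phi)|\le\frac{C\kappa}{T},\qquad \limsup_{t\to\infty}|L^S(t)-\Lambda(\phi)|\le\frac{C\kappa}{S}.\tag{6}$$

*For finite patterns with $S$ rows of length $T$,*

$$|L_T(ST)-\Lambda(\phi)|+|L^S(T)-\Lambda(\phi)|\le C\kappa\,U(R)\,(S^{-1/3}+T^{-1/3}).\tag{7}$$

The proof cuts a rectangle out of a biased pattern of one system and tiles the other system with copies of it. Only the seams have a cost.

*Lattice action.* We write $q(X)$ for the mean of $X$ under $q$, and $H(q|\rho)$ for relative entropy. We use the inequality

$$q(X)\le H(q|\rho)+\log\rho(e^X),\tag{8}$$

which is an equality when $dq\propto e^Xd\rho$. We also use the chain rule and convexity. By convexity, conditioning on more variables can only increase the mean relative entropy with respect to a fixed law.

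Divide each row into cells of length $\ell\in[1,2]$. Whenever (1) is involved, take $N=\lfloor T\rfloor$ and $\ell=T/N$. The site $c=(\xi,k)$ denotes the $k$th cell of row $\xi$. A *layer* is one cell of the time axis for (1), and $S$ simultaneous cells for (2). It thus contains $\mu$ sites.

Consider the linear equation $dy=Ay\,ds+\varepsilon B\,dW$ on one cell, started at $x$. By (H1), the endpoint $x'$ is a nondegenerate Gaussian vector. The path is

$$y(s)=\bar y_s(x,x')+b(s),$$

where the conditional mean $\bar y_s$ is linear in $(x,x')$ and independent of $\varepsilon$. The centred bridge $b$ is independent of $x'$, and its law does not depend on $x$.

We decompose any continuous path in this way and call $\omega=(x',b)$ the *spin* of the cell. Let $\rho$ be the product of the normal law $N(0,\varepsilon^2 1)$ and the law of $b$. We also write $\rho$ for its products over sites. For the linear equation, $\omega$ has law $e^{\gamma(x,x')}\rho$, where $\gamma$ is a quadratic polynomial and

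$$|\gamma|\le C\varepsilon^{-2}[U(x)+U(x')].$$

Define the size of a spin by $m(\omega)=U(x')+\int_0^\ell|b|^{2p}ds$. Then

$$\int_0^\ell U(y)\le C[U(x)+m(\omega)],\qquad m(\omega)\le C\Big[U(x)+U(x')+\int_0^\ell U(y)\Big].$$

Given an input path $z$, put $d\tilde W=\varepsilon^{-1}B^+(dy-Ay\,ds)$, with $B^+$ a left inverse of $B$. The action of the cell is

$$a=\gamma+M-\tfrac12\langle M\rangle,\qquad M=\varepsilon^{-1}\!\int_0^\ell f(y,z)\cdot d\tilde W,\qquad \langle M\rangle=\varepsilon^{-2}\!\int_0^\ell|f(y,z)|^2ds.\tag{9}$$

We use Karandikar's version of the Itô integral [14]. It is a single Borel function of two paths, and it agrees with the Itô integral whenever the first path is continuous and adapted and the second is a semimartingale. Thus $M$ does not depend on a choice of filtration.

The action $a_c$ at $c=(\xi,k)$ is a function of the four spins in rows $\xi-1,\xi$ and columns $k-1,k$, its *plaquette*. Girsanov's theorem applies because neither the linear nor the nonlinear equations explode. It shows that in both systems, given the past, the next layer has density $\exp\sum_c a_c$ with respect to $\rho$. The two systems therefore share one action and differ in how the lattice is wrapped.

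**Lemma 1.** *Let $(x,z,\omega)$ have joint law $q$. Let $H$ be the mean relative entropy, with respect to $\rho$, of the conditional law of $\omega$ given $(x,z)$. Then*

$$|q(a)|\le H+C\varepsilon^{-2}\,q\Big[U(x)+m(\omega)+\int_0^\ell U(z)\Big],\tag{10}$$

*and $a$ is integrable if the right side is finite.*

*Proof.* For fixed $x$ and $z$, the supermartingale property gives $\rho(e^{\gamma\pm M-\langle M\rangle/2})\le1$. Apply (8) to the positive parts of these exponents to obtain integrability. Apply it to the exponents themselves to obtain $\pm q(M)\le H+q(\langle M\rangle/2-\gamma)$. Now use (H2) and the bound on $\gamma$. ∎

By the chain rule, $H$ is at most the joint relative entropy of the random spins in the plaquette.

*Cutting and pasting.* Let $\phi_c$ be the integral of the observable over cell $c$. In the box $1\le\xi\le n$, $1\le k\le n'$, call a site *interior* if $\xi>r$ and $k>r+1$. At such sites $\phi_c$ and $a_c$ depend only on spins in the box.

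A *tile* of value $v\le\|\phi\|$ and weight $\Gamma$ is a law $q$ for the spins in the box with the following properties, for some $h\in[0,\Gamma]$.

(T1) The marginal on every set $D$ of sites satisfies $H(q_D|\rho)\le h|D|$.

(T2) $q(m(\omega_c))\le\varepsilon^2\Gamma$ at every site.

(T3) $q(\phi_c+a_c)-h\ge\ell v$ at every interior site.

A box *fits* (1) if $n'=N$, and fits (2) if $n=S$. It then fills $J$ consecutive layers, with $J=nN$ or $J=n'$ respectively.

**Lemma 2 (pasting).** *If a tile fits a system and $t$ is a multiple of $J\ell$, then*

$$L(t)\ge v-Cr(\Gamma+\|\phi\|)\Big(\frac1n+\frac1{n'}\Big)-C\varepsilon^{-2}U(R)\frac{t_0}{t}.\tag{11}$$

*Without the last term, the bound holds for $\liminf_{t\to\infty}L(t)$.*

*Proof.* Fill the layers with independent copies of $q$, and call the resulting law $q'$. By (8) and (T1),

$$\mu tL(t)=\log\rho\big(e^{\sum_c(\phi_c+a_c)}\big)\ge\sum_c\big[q'(\phi_c+a_c)-h\big].$$

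There are $\mu t/\ell$ terms, and each interior term is at least $\ell v$. The remaining sites form a fraction at most $2r(1/n+1/n')$.

At such a site the spins of the plaquette come from one or several copies. By (T1) and independence, their joint relative entropy is at most $4h$. Lemma 1 and (T2) then bound the term below by $\ell v-C(\Gamma+\|\phi\|)$. At most $C\mu t_0$ plaquettes involve the initial data, and each costs a further $C\varepsilon^{-2}U(R)$. This proves (11).

Finally, a bounded change of $t$ changes $tL(t)$ by a bounded amount. ∎

**Lemma 3 (cutting).** *Put $\Gamma_t=\|\phi\|+\varepsilon^{-2}[1+U(R)t_0/t]$. If a box fits a system and $t\ge200J$, the box carries a tile of weight $C\Gamma_t$ and value $L(t)-C\Gamma_t\sqrt{J/t}$.*

*Proof.* Let $P$ be the law of the solution up to time $t$, and let $dQ\propto e^{\Phi_t}dP$. Then

$$Q(\Phi_t)-H(Q|P)=\mu tL(t),\qquad H(Q|P)\le2\mu t\|\phi\|.$$

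By (4) and (8), $Q(\sum\int_0^tU)\le C\varepsilon^2\mu t\Gamma_t$. Averaging over the origin of the cell grid, we find an origin $t_*\in[0,\ell]$ for which the sum of $Q(U)$ over the grid points obeys the same bound. Number the complete layers in $[t_*,t]$ from $1$ to $k_*$. It follows that

$$\sum_c Q\big(m(\omega_c)+\varepsilon^2|\gamma_c|+\varepsilon^2\langle M_c\rangle\big)\le C\varepsilon^2\mu t\Gamma_t.$$

Order the sites layer by layer. Let $e_c$ be the mean relative entropy, with respect to $\rho$, of the $Q$-law of $\omega_c$ given the earlier spins and the path up to $t_*$. The chain rule and convexity give the Shearer-type bound (compare [15])

$$H(Q_D|\rho)\le\sum_{c\in D}e_c\qquad\text{for every }D.\tag{12}$$

Let $e_k$ be the sum of $e_c$ over layer $k$, and put $e_k'=e_k-\sum_{c\in k}Q(a_c)$. This is the conditional relative entropy of layer $k$ with respect to $P$. Hence $e_k'\ge0$ and $\sum e_k'\le H(Q|P)$.

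Under $P$ we have $M_c=M_c^P+\langle M_c\rangle$, where $M_c^P=\varepsilon^{-1}\int f\cdot dW$. Since $P(\exp\sum_c[M_c^P-\langle M_c\rangle/2])\le1$, inequality (8) yields

$$\sum_cQ(a_c)\le H(Q|P)+\sum_cQ(\gamma_c+\langle M_c\rangle).$$

Therefore $\mathcal E:=\sum_ke_k\le C\mu t\Gamma_t$.

We next discard the ends of the run. Put $I=\lceil\sqrt{k_*/J}\rceil$. Among the first $I$ blocks of $J$ layers, one block $(i,i+J]$ has $\sum e_k\le\mathcal E/I$. So does a block $(j,j+J]$ among the last $I$. Because $k_*\ge64J$, we have $j-i\ge k_*/2$ and $t-(j-i)\ell\le C\sqrt{tJ}$.

Place the first site of the box uniformly at random among the sites of layers $i+1,\dots,j$. Let $q$ be the resulting law of its spins. Each site of the box is then uniform over layers $i+1+\Delta,\dots,j+\Delta$, for some $0\le\Delta<J$. By (12) and convexity, (T1) holds with

$$h=\frac1{\mu(j-i)}\sum_{k=i+1}^{j+J}e_k\le C\Gamma_t .$$

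The bound on the sizes gives (T2). At an interior site,

$$q(a_c)=\frac1{\mu(j-i)}\sum_{k=i+1+\Delta}^{j+\Delta}(e_k-e_k')\ge h-\frac{H(Q|P)+2\mathcal E/I}{\mu(j-i)},$$

$$q(\phi_c)\ge\frac{Q(\Phi_t)-C\mu\|\phi\|\sqrt{tJ}}{\mu(j-i)}.$$

Adding these inequalities and using $|L(t)|\le\|\phi\|$ gives (T3). ∎

*Proof of Theorem 1.* The box $S\times N$ fits both systems. Cut a tile from a long run of either system and paste it into the other. Lemmas 2 and 3 show that any limit point of $L_T(t)$ and any limit point of $L^S(t)$, for arbitrary initial data, differ by at most $C\kappa(1/S+1/T)$. All these limit points therefore converge to one number $\Lambda(\phi)$ as $S,T\to\infty$. Letting only one of $S,T$ diverge gives (6).

For the lower bounds in (7), cut an $S\times N$ tile from a long run of the ring. Its value is at least $\Lambda(\phi)-C\kappa/S-o(1)$. Apply (11) with a single copy, at $t=ST$ for (1) and at $t=T$ for (2).

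For the upper bound on $L_T(ST)$, cut an $n\times N$ tile from the run of duration $ST$ and paste it into a long run of (1). With (6), this gives

$$L_T(ST)\le\Lambda(\phi)+C\kappa U(R)\big[\sqrt{n/S}+1/n+1/T\big].$$

Take $n=\lceil S^{1/3}\rceil$. For the ring, use an $S\times\lceil T^{1/3}\rceil$ tile in the same way. If $S$ or $T$ is too small for Lemma 3, (7) follows from $|L|,|\Lambda|\le\|\phi\|$. ∎

*Stationary patterns.* We now pass from fluctuations to typical behaviour. A *state* is a probability law $\nu$ on patterns that is invariant under translations in $\xi$ and $\tau$, has $\nu(U)<\infty$, and satisfies the differential equation in (2) with some continuous paths $W_\xi$. No periodicity is imposed. The increments of $W_\xi$ are then continuous local functions of the pattern.

Stationary solutions of (1) and (2) exist by the moment bounds and the Krylov–Bogoliubov argument. On the ring we average them over rotations, so that their pattern laws are states.

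**Theorem 2.** *For a state $\nu$, the following are equivalent.*

*(a) DR rule: for each $\tau$, the increments of the $W_\xi$ after $\tau$ are independent standard Brownian motions, independent of the whole pattern up to $\tau$.*

*(b) STR rule: for each $(\xi,\tau)$, the increments of $W_\xi$ after $\tau$ form a standard Brownian motion, independent of all rows $\xi'<\xi$ together with row $\xi$ up to $\tau$.*

*(c) $\nu(\phi)\le\Lambda(\phi)$ for every continuous observable.*

*Call such states phases. The pattern laws of stationary solutions of (1) and (2) are tight, and every weak limit as $T\to\infty$ or $S\to\infty$ is a phase.*

*Proof.* Assume (a) or (b), and take $\ell=1$. In the corresponding filtration, $\tilde W$ is a Brownian motion plus the adapted drift $f/\varepsilon$. Hence

$$\nu(a_c)=h(\nu):=\nu\big(\gamma_c+\tfrac12\langle M_c\rangle\big)<\infty .$$

A Brownian motion plus an adapted drift $u$ has relative entropy at most $\frac12\mathbb E\int|u|^2$ with respect to Wiener measure [16]. Apply this conditionally on the past, one column at a time in case (a) and one site at a time in case (b). The chain rule and convexity give

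$$H(\nu_D|\rho)\le h(\nu)|D|\qquad\text{for every finite }D.\tag{13}$$

Thus the restriction of $\nu$ to any box is a tile of value $\nu(\phi)$, with weight independent of the box. Paste an $S\times n'$ tile into the ring and let $n',S\to\infty$. This proves (c).

Assume (c). Let $\psi$ be a continuous function of the pattern in rows $1,\dots,n$ during $[-n,0]$. Let $\chi$ be a continuous function of the increments of $W_1,\dots,W_n$ during $[0,n]$, with zero mean under Wiener measure. Take $|\psi|,|\chi|\le1$, and let $\phi$ be a translate of $\psi\chi$ that is an observable.

On a ring with $S$ divisible by $n$, the translates of $\phi$ by a coset of $(n\mathbb Z)^2$ are martingale differences, when ordered by time and then by row. Up to bounded end terms, $\Phi_t$ is $n^2$ times the average of their sums over the cosets. The Jensen and Azuma–Hoeffding inequalities give

$$\Lambda(\lambda\phi)\le\lambda^2n^2/2\qquad(\lambda\in\mathbb R).$$

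By (c), $\nu(\psi\chi)=0$. Translation invariance and a monotone class argument now yield (a).

To obtain (b), let $\psi$ depend on rows $-n,\dots,-1$ during $[-n,n]$ and on row $0$ during $[-n,0]$. Let $\chi$ depend on the increments of $W_0$ during $[0,n]$. In system (1) with $T>n$, the function $\psi$ involves only the real past. Time translates by multiples of $n$ are again martingale differences. Computing the same $\Lambda$ from (1) gives $\Lambda(\lambda\phi)\le\lambda^2n/2$, and (b) follows as before.

Finally, stationary solutions inherit the uniform moment bounds. The equation and Kolmogorov's criterion give tightness, and weak limits are states. Apply Jensen's inequality in (5), use (6), and integrate over the initial data. The stationary mean of $\phi$ is then at most $\Lambda(\phi)+C\kappa/T$ for (1), and at most $\Lambda(\phi)+C\kappa/S$ for (2). Every limit therefore satisfies (c). ∎

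In [4,5] the STR is rejected as noncausal by a criterion on the susceptibility. Theorem 2 concerns a different criterion, independence of the noise from the past. By that criterion every phase is causal in both directions.

*Correlations and entropy.* The KS entropy of a noisy signal must be measured at finite resolution. Fix a finite partition $\mathcal P$ of $\mathbb R^d$ into sets of positive volume whose boundaries have zero volume. At integer times, record which set contains the signal.

Let $\eta$ be the Shannon entropy rate of these symbols for a stationary solution, divided by $\mu$. For (1) we take $T$ integer. For a state, define

$$\eta(\nu)=\lim_{n\to\infty}n^{-2}\,\mathrm{Ent}_n(\nu),$$

where $\mathrm{Ent}_n$ is the Shannon entropy of the symbols in an $n\times n$ box.

**Theorem 3.** *If stationary solutions of (1) or (2) converge to a phase $\nu$ as $T\to\infty$ or $S\to\infty$, then all their moments converge and $\eta\to\eta(\nu)$. In particular, if there is only one phase, the two systems have the same limiting autocorrelations and the same limiting entropy for every such partition.*

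*Proof.* Moments converge by uniform integrability. Take $\ell=1$, so that the symbol of a site is a function of its spin. Denote the stationary pattern law by $\nu'$. By (13), partition boundaries are $\nu$-null, so the symbol probabilities converge.

Pack the layers with disjoint $n\times n$ boxes. These cover a fraction $1-O(n/T)$ or $1-O(n/S)$ of the sites. Subadditivity gives $\limsup\eta\le n^{-2}\mathrm{Ent}_n(\nu)$, and hence $\limsup\eta\le\eta(\nu)$.

For the converse, let $u(\nu')$ be the mean of $-\log\rho(\text{symbol})$ at one site. For any finite $D$, the chain rule reads

$$H(\nu'_D|\rho)=|D|\,u(\nu')-\mathrm{Ent}(\text{symbols in }D)+H^{\rm c}_D(\nu'),$$

where $H_D^{\rm c}$ is the relative entropy conditional on the symbols. The reference law remains a product after this conditioning. Hence $H^{\rm c}$ is superadditive over disjoint sets.

The proof of (13), applied layer by layer, bounds the relative entropy per site of $\nu'$ by $h(\nu')$. Using the packing, we obtain for an $n\times n$ box $D$

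$$\eta\ge u(\nu')-h(\nu')+(1-o(1))\,n^{-2}H_D^{\rm c}(\nu').$$

Here $u$ converges, $h$ converges by uniform integrability, and $H^{\rm c}_D$ is lower semicontinuous. Consequently

$$\liminf\eta\ge n^{-2}\mathrm{Ent}_n(\nu)+n^{-2}H(\nu_D|\rho)-h(\nu).$$

Integrating out the spins in reverse order shows that $\rho(\exp\sum a_c)=1$, where the sum runs over sites of $D$ outside its first row and column. By (8), $H(\nu_D|\rho)\ge(n-1)^2h(\nu)$. Let $n\to\infty$. ∎

*Delayed FitzHugh–Nagumo and Landau models.* After a shift of the slow variable, the excitable model of [4] reads

$$du=[u-u^3+w+J_0+gu(t-T)]\,dt+\varepsilon\,dW,\qquad dw=-\delta(w+\alpha u)\,dt,$$

with $\delta>0$ and $\alpha\ne0$. Take $B=(1,0)^{\mathsf T}$, let $A$ contain the equation for $w$, and put $p=3$. Then (H1) and (H2) hold, although only $u$ is noisy.

For $V=u^4/4+\vartheta w^6$, the terms of degree six on the left of the second inequality in (3) are

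$$-\tfrac12u^6-6\vartheta\delta(w^6+\alpha uw^5)\le-\big(\tfrac12-\vartheta\delta\alpha^6\big)u^6-\vartheta\delta w^6 .$$

Choose $\vartheta>0$ small. All other terms have lower degree and are absorbed by Young's inequality, with $K_2$ as small as desired. The first inequality in (3) follows likewise from the terms $-u^4-\delta w^2$.

For the complex Landau model, $G=\mu_0y-(1+i\beta)|y|^2y+gz$ on $\mathbb C=\mathbb R^2$. Take $A=0$, $B=1$, $p=3$ and $V=|y|^4/4$. The leading term in the second inequality is $-|y|^6/2$, and in the first it is $-|y|^4$. The theorems therefore apply for all $\mu_0$, $\beta$ and $g$, at any distance from the Hopf bifurcation.

*Delayed bistable.* The choice $V=y^4/4$ also covers $G=F(y)+gz$ with $F(y)=-y(y-1)(y+1+a_0)$, for all $a_0$ and $g$. For weak feedback we can verify that the phase is unique.

The force satisfies $[F(y)-F(y')]/(y-y')\le K-(y-y')^2/4$. Eberle's theorem on perturbed products of diffusions [17, Sec. 3] then gives positive constants $g_0,c_0,C_0$, depending on $F$ and $\varepsilon$ but not on $S$. For $|g|\le g_0$, the ring contracts the Wasserstein distance associated with $\sum_\xi|Z_\xi-Z'_\xi|$ by the factor $C_0e^{-c_0\tau}$.

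Given a phase, drive a ring with its initial values and noises in rows $1,\dots,S$. The two equations differ at one bond. By Gronwall's inequality, the mean distance summed over the rows is bounded up to time $\tau$ by a constant $C_\tau$ independent of $S$.

Do this for two phases $\nu,\nu'$, and average a Lipschitz observable over positions on the ring. We obtain $|\nu(\phi)-\nu'(\phi)|\le C_\phi(C_\tau/S+e^{-c_0\tau})$. Letting $S\to\infty$ and then $\tau\to\infty$ shows that $\nu=\nu'$. In this regime the conclusion of Theorem 3 is unconditional.

Bistability also shows that the noise dependence in (6) is sharp. Take the saturated model

$$G=y-y^3+g\tanh z,\qquad |g|\le1/8,$$

with wells $y\ge3/4$ and $y\le-3/4$. Let $\phi=1$ if $Z_0(0)$ and $Z_{-1}(0)$ lie in opposite wells, and $\phi=0$ otherwise. The ring can keep neighbours in opposite wells at almost no cost. The delayed system must instead switch wells once per delay.

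**Theorem 4.** *For this model and observable, and all initial data,*

$$\liminf_{t\to\infty}[\Lambda(\phi)-L_T(t)]\ge\min\Big\{1,\frac1{256\,\varepsilon^2T}\Big\}-C\varepsilon^2.\tag{14}$$

*Proof.* Take $S$ even and put $X_\xi=(-1)^\xi Z_\xi$. Add a unit drift to $X_\xi$ whenever $X_\xi<1/2$, and call the resulting law $Q$. The total drift is then at least $1/8$ whenever $X_\xi\le4/5$.

For $x=(4/5-X_\xi)_+$, Itô's formula gives

$$\frac{d}{d\tau}Q(x^2)\le-\tfrac14Q(x)+\varepsilon^2,\qquad \frac{d}{d\tau}Q(x^3)\le-\tfrac38Q(x^2)+3\varepsilon^2Q(x).$$

The long-time average of $Q(x^2)$ is thus at most $32\varepsilon^4$. Each unit spends a fraction $O(\varepsilon^4)$ of the time outside its assigned well. By Girsanov's theorem, the relative entropy of $Q$ with respect to the original law is $O(\varepsilon^2)$ per unit and per unit time. Inequality (8) and Theorem 1 give $\Lambda(\phi)\ge1-C\varepsilon^2$.

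For (1), let $\mathcal N_t$ count the passages between the wells up to time $t$. If $\phi=1$ at a time $s\ge T$, a passage was completed in $(s-T,s]$. Hence

$$\Phi_t\le\min\{t,T(\mathcal N_t+1)\}\le(1-\theta)t+\theta T(\mathcal N_t+1),\qquad0\le\theta\le1.$$

After each passage, $|y|$ must fall from $3/4$ to $1/2$ before the next one. In that interval its drift is at least $1/8$. Put $x=(3/4-|y|)_+\le1/4$ and $\Psi=\exp(x^3/2\varepsilon^2)$. The drift of $\Psi$, divided by $\Psi$, is at most

$$-\frac{3x^2}{16\varepsilon^2}+\frac{9x^4}{8\varepsilon^2}+\frac{3x}2\le-\frac{15x^2}{128\varepsilon^2}+\frac{3x}{2}\le5\varepsilon^2 .$$

By optional stopping, the time $\zeta$ between consecutive passages satisfies

$$\mathbb E[e^{-5\varepsilon^2\zeta}\mid\text{past}]\le e^{-\lambda},\qquad\lambda=\frac1{128\varepsilon^2}.$$

Thus $\mathbb P(\mathcal N_t\ge k)\le e^{5\varepsilon^2t-\lambda(k-1)}$, and $\mathbb E\,e^{\lambda\mathcal N_t/2}=O(e^{5\varepsilon^2t})$ as $t\to\infty$. Choosing $\theta=\min\{1,\lambda/2T\}$ gives $\limsup L_T(t)\le1-\theta+5\varepsilon^2$. ∎

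In a joint limit $\varepsilon\to0$, $T\to\infty$, the condition $\varepsilon^2T\to\infty$ is therefore sufficient for equivalence of the generating functions in general, and necessary in this model. The order $1/(\varepsilon^2T)$ is attained for $\varepsilon^{-2}\le T\ll\varepsilon^{-4}$.

At $\varepsilon=0$ both wells are forward invariant. A solution of (1) that enters a well eventually has $y(t)y(t-T)\ge9/16$. An even ring started in alternating wells has $Z_\xi Z_{\xi-1}\le-9/16$ forever. On an open set of ring data, the correlation between adjacent rows thus has the wrong sign.

The deterministic KS entropies can differ as well. Let $Y$ be a smooth, compactly supported vector field whose flow has an invariant measure of entropy $h_0>0$. Consider

$$\dot y=y-y^3,\qquad \dot v=[y(t)-y(t-T)]^2\,Y(v).$$

Since $y$ always converges, every invariant measure of the delayed system is carried by equilibria and has zero entropy, for every $T$. On an even ring, the configuration $y_\xi=(-1)^\xi$ is attracting, and on it $\dot v_\xi=4Y(v_\xi)$. The product measure has entropy $4h_0$ per site.

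*Conclusions.* Under (H1)–(H3), a long-delayed system and its DR have the same generating function in the thermodynamic limit, with long-time error $O[\varepsilon^{-2}(1/T+1/S)]$. The DR and STR rules define the same phases, and all stationary limits of either system are among them. When the phase is unique, this proves the expectations of [4] for autocorrelations and for finite-resolution entropies. Without noise, and for unrestricted initial data, those expectations are false.

Uniqueness of the phase is a hypothesis that we have verified only for weak bistable feedback. Noisy one-dimensional automata can have several phases [18], and we do not determine which phase each geometry would select in such a case. Theorems 1 and 2 do not need this hypothesis. Our results do not address Lyapunov spectra or the truncation of the DR to a partial differential equation.
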